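\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{indentfirst}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{\bf A short proof that weakly singular points always scatter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li, Hu and Yang showed that a planar medium with an analytic refractive index and a
non-degenerate contrast scatters every incoming wave if its boundary has a weakly singular
point, that is, a point where two different analytic arcs join with a common tangent. Their
proof is a long induction over Taylor coefficients. We prove the full theorem by examining only
the lowest order part of a Taylor series. In the absence of scattering, the scattered field
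inside the medium extends to an analytic function divisible by the squares of the equations of
both arcs, and this is incompatible with the Helmholtz equation. The order of the singular point
plays no role, and there is no induction. The same argument gives their theorems on radiating
sources and on local uniqueness with one far-field pattern.

\vspace{.2in}
{\bf Keywords}: Non-scattering energy; non-radiating source; weakly singular point;
factorization of analytic functions; uniqueness.
\end{abstract}

\section{Introduction and main results}

Consider a bounded domain $D\subset\R^2$ with connected exterior
$D^e:=\R^2\setminus\overline D$, occupied by an acoustic source or by a penetrable medium.
A source whose far field is zero is said to be non-radiating, and a wavenumber at which some
incoming wave has a zero scattered far field is a non-scattering energy. In both situations a
measurement fails to detect $D$. A series of works, among them
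\cite{KS,BPS,EH15,PSV,EH18,Bl,HL}, has shown that a corner of $\partial D$ prevents this.
Li, Hu and Yang \cite{LHY} reached the same conclusion for much milder singularities, at which
the boundary has a continuous tangent and only some higher derivative jumps. The present paper
gives a short proof of their results.

We write $O$ for the origin, $B_\epsilon$ for the open disk of radius $\epsilon$ about $O$, and
$\partial_j$ for $\partial/\partial x_j$. Functions may be complex-valued, and \emph{analytic}
means real-analytic. The following definition is that of \cite{LHY}.

\begin{definition}\label{def:ws}
A point of $\partial D$ is weakly singular of order $m\ge2$ if, after a rigid motion taking it to
$O$, the boundary coincides near $O$ with the graph $\Gamma$ of a function
\[
f(x_1)=\begin{cases} f^+(x_1), & x_1\le 0,\\ f^-(x_1), & x_1\ge 0.\end{cases}
\]
Here $f^\pm$ are real-valued and analytic at $0$, $f^\pm(0)=(f^\pm)'(0)=0$, and $f^+-f^-$ has a
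zero of exact order $m$ at $0$.
\end{definition}

We always use these coordinates. As usual for a $C^1$ boundary, $D$ is understood to lie on one
side of $\Gamma$ near $O$. All we shall need to know about $m$ is that it is finite. We prove
three things:
\begin{description}
\item[(i)] a weakly singular point scatters every incoming wave (Theorem \ref{thm:main}, the main
theorem of \cite{LHY});
\item[(ii)] a weakly singular point makes a source radiate (Theorem \ref{thm:rad});
\item[(iii)] one far-field pattern gives local information on a source and on a shape
(Theorems \ref{thm:source} and \ref{thm:shape}).
\end{description}

\subsection{Sources in an inhomogeneous background}

Fix $\kappa>0$ and a disk $B_R\supset\overline D$. Let $\mathfrak n$ be bounded, analytic in $B_R$
and equal to $1$ outside $B_R$. Let $s$ vanish in $D^e$ and agree on $\overline D$ with a function
$S$ analytic in a neighborhood of $\overline D$. The field $v\in H^2_{loc}(\R^2)$ generated by $s$
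satisfies
\[
\Delta v+\kappa^2\mathfrak n v=s\quad\mbox{in }\R^2
\]
and is \emph{radiating}, meaning that $\sqrt r\,(\partial_r v-i\kappa v)\to0$ uniformly as
$r=|x|\to\infty$. Its far-field pattern $v^\infty$ is defined by
$v(x)=r^{-1/2}e^{i\kappa r}v^\infty(x/r)+\mathcal O(r^{-3/2})$.
An \emph{analytic continuation of a field from $D^e$ to $B_\epsilon$} is an analytic function in
$B_\epsilon$ that equals the field in $B_\epsilon\cap D^e$.

\begin{theorem}[Radiating sources]\label{thm:rad}
Let $O\in\partial D$ be weakly singular and let $|S(O)|+|\nabla S(O)|>0$. Then
$v^\infty\not\equiv0$, and $v$ has no analytic continuation from $D^e$ to any $B_\epsilon$.
\end{theorem}

\begin{theorem}[Recovery of the source]\label{thm:source}
Let $O\in\partial D$ be weakly singular. Suppose that two sources $s,\tilde s$ as above, with the
same $D$ and $\mathfrak n$, have the same far-field pattern.
\begin{itemize}
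\item[(i)] Then $S(O)=\tilde S(O)$ and $\nabla S(O)=\nabla\tilde S(O)$.
\item[(ii)] If both sources solve $\Delta s+A\cdot\nabla s+bs=0$ in $D$, with the same
coefficients $A$ and $b$ analytic at $O$, then $s=\tilde s$.
\end{itemize}
\end{theorem}

\subsection{Absence of non-scattering energies}

Now let $D$ carry a refractive index $q$. We assume that $q=1$ in $D^e$ and $q=Q$ on
$\overline D$, where $Q$ is analytic in a neighborhood of $\overline D$. An \emph{incoming wave} is
any solution $u^{in}\not\equiv0$ of $\Delta u^{in}+\kappa^2u^{in}=0$ in a connected open set
$\Omega\supset\overline D$. The scattered field $u^{sc}\in H^2_{loc}(\R^2)$ is radiating and
satisfies
\begin{equation}\label{eq:sc}
\Delta u^{sc}+\kappa^2u^{sc}=\kappa^2(1-q)u\quad\mbox{in }\R^2,\qquad u:=u^{in}+u^{sc},
\end{equation}
the right-hand side being zero in $D^e$. Thus the total field $u$ solves $\Delta u+\kappa^2qu=0$
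in $\Omega$. At the weakly singular point we impose the contrast condition of \cite{LHY},
\begin{equation}\label{eq:contrast}
|Q(O)-1|+|\partial_1Q(O)|>0 .
\end{equation}

\begin{theorem}[Main theorem]\label{thm:main}
Let $O\in\partial D$ be a weakly singular point of any order at which \eqref{eq:contrast} holds.
Then, for every $\kappa>0$ and every incoming wave, the far-field pattern of $u^{sc}$ is not
identically zero. Moreover, $u$ has no analytic continuation from $D^e$ to any $B_\epsilon$.
\end{theorem}

\begin{theorem}[Local uniqueness of the shape]\label{thm:shape}
Let $(D_1,q_1)$ and $(D_2,q_2)$ be two media as above, and let $E$ be the unbounded component of
$\R^2\setminus\overline{D_1\cup D_2}$. Suppose that $\partial D_2$ has a weakly singular point
$O\in\partial E\setminus\partial D_1$ at which $q_2$ satisfies \eqref{eq:contrast}. Then no
incoming wave produces the same far-field pattern for both media.
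\end{theorem}

These four statements are Theorems 1.2--1.5 of \cite{LHY}. A special case, with a constant index
and with monomials $f^\pm$, had been treated in \cite{LHY18}. The proof in \cite{LHY} substitutes
$x_2=f^\pm(x_1)$ into Taylor series and shows inductively that all coefficients vanish. It also
uses a fourth order equation, separate treatments of $Q(O)\ne1$ and $Q(O)=1$, and a combinatorial
appendix.

We know of no other proof of the full theorem. The free boundary results of \cite{CV,SS21} allow
far more general boundaries, but require $(q-1)u^{in}\neq0$ at the point in question. Salo and
Shahgholian \cite{SS25} remove the condition on $u^{in}$ at points where a piecewise $C^1$ or
convex boundary fails to be $C^1$, which does not include weakly singular points. The asymptotic
method of \cite{HV} concerns a constant index and places non-degeneracy conditions on the
incoming wave. A recent survey is \cite{CV26}.

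Here is the idea of our proof. Let $\mu(g)$ be the number of times that $x_2$ divides the lowest
order part of the Taylor series of $g$. This number is additive on products and, when it is at
least $2$, a Helmholtz operator lowers it by exactly $2$. In particular $\mu(u^{in})\le1$, while
\eqref{eq:contrast} gives $\mu(1-Q)=0$. If $u^{in}$ is not scattered, then $u^{sc}|_D$ extends
near $O$ to an analytic function $w$ with double zeros along two different curves tangent to the
$x_1$-axis. This forces $\mu(w)\ge4$. Since $\Delta w+\kappa^2Qw=\kappa^2(1-Q)u^{in}$, we reach
the contradiction
\[
2\le\mu(w)-2=\mu(1-Q)+\mu(u^{in})\le 1 .
\]

The extension step is due to Li, Hu and Yang \cite[Lemma 2.1]{LHY}, and we prove it again in the
form needed here. The bound $\mu(u^{in})\le1$ is a version of the classical fact that the nodal
lines of a solution are never tangent to each other (see \cite{Cheng}). It reflects the
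harmonicity of the lowest order Taylor part, which has been used in corner scattering since
\cite{BPS}; see also \cite{EH15,HL}. Lemma \ref{lem:div} is an elementary case of Weierstrass
division. The contribution of this paper is to replace the induction of \cite{LHY} by the
factorization \eqref{eq:factor} and the count above.

Section \ref{sec:medium} contains the proofs of Theorems \ref{thm:main} and \ref{thm:shape}, and
Section \ref{sec:source} those of Theorems \ref{thm:rad} and \ref{thm:source}.

\section{Scattering by a weakly singular point}\label{sec:medium}

Throughout, $O\in\partial D$ is weakly singular. We rely on three textbook results.
\begin{description}
\item[(F1)] \emph{Cauchy--Kovalevskaya theorem} \cite[Section 9.4]{Ho}. Let $V,S$ be analytic at
$O$, and let $\varphi$ be real-valued and analytic at $0$, with $\varphi(0)=0$. Then some function
$w$, analytic at $O$, solves $\Delta w+Vw=S$ near $O$ with $w=\nabla w=0$ on the graph of
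$\varphi$.
\item[(F2)] \emph{Unique continuation} \cite[Theorem 17.2.6]{Ho}. Let $V$ be bounded on a connected
open set $G$. A solution $z\in H^2_{loc}(G)$ of $\Delta z+Vz=0$ that vanishes on a non-empty open
subset vanishes in $G$.
\item[(F3)] \emph{The Helmholtz equation} \cite[Chapters 2 and 3]{CK}. Solutions of
$\Delta z+\kappa^2z=0$ are analytic. A radiating solution outside a disk is zero if its far-field
pattern is zero (Rellich's lemma). A radiating solution in all of $\R^2$ is zero.
\end{description}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:shape}}

All four theorems lead to the same local problem. The functions $V$ and $S$ are analytic at $O$,
the function $v$ is of class $H^2$ near $O$, and for some $\epsilon>0$
\begin{equation}\label{eq:local}
\Delta v+Vv=S\quad\mbox{in }B_\epsilon\cap D,\qquad v=0\quad\mbox{in }B_\epsilon\cap D^e .
\end{equation}
We first pass from $v$ to an analytic function.

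\begin{lemma}\label{lem:ext}
If \eqref{eq:local} holds, there is a function $w$, analytic at $O$, such that $\Delta w+Vw=S$
near $O$ and $w=\nabla w=0$ on $\Gamma$ near $O$.
\end{lemma}

\begin{proof}
Let $w$ be given by (F1) with $\varphi=f^+$. Take a square $K=(-r,r)^2$ so small that all the
functions and relations involved are valid near $\overline K$ and that $|f|<r$ on $(-r,r)$. Then
$\Gamma$ cuts $K$ into the two connected sets $K\cap D$ and $K\cap D^e$. The open set
\[
G:=(K\cap D)\cup\{x\in K:\ x_1<0\}
\]
is connected as well. Define $z=v-w$ in $K\cap D$ and $z=0$ in the rest of $G$.

Since $v\in H^2(K)$ vanishes on one side of $\Gamma$, the traces of $v$ and $\nabla v$ on
$\Gamma\cap K$ are zero. Also $w=\nabla w=0$ on $\Gamma\cap G$, because this arc lies on the graph
of $f^+$. Hence $z\in H^2(G)$ and $\Delta z+Vz=0$ in $G$. As $z$ vanishes in $G\cap D^e$, (F2)
gives $z=0$. So $w=v$ in $K\cap D$, and therefore $w=\nabla w=0$ on all of $\Gamma\cap K$.
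\end{proof}

\begin{definition}\label{def:mu}
Let $g\not\equiv0$ be analytic at $O$. Its \emph{leading part} is the non-zero homogeneous
polynomial of lowest degree in its Taylor series at $O$. We denote by $\mu(g)$ the largest integer
$j\ge0$ such that $x_2^j$ divides the leading part, and we put $\mu(0)=\infty$.
\end{definition}

The next lemma, proved in Subsection \ref{sec:key}, is the heart of the matter.

\begin{lemma}\label{lem:key}
Suppose that \eqref{eq:local} holds.
\begin{itemize}
\item[(i)] Then $\mu(S)\ge2$.
\item[(ii)] Suppose also that, near $O$, $S=cU$ and $\Delta U+A\cdot\nabla U+bU=0$, where
$c,U,A,b$ are analytic at $O$ and $\mu(c)=0$. Then $U=0$ near $O$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume that $U$ is an analytic continuation of $u$ from $D^e$ to a small disk $B_\epsilon$. The
analytic function $\Delta U+\kappa^2U$ is zero in $B_\epsilon\cap D^e$, hence in $B_\epsilon$.
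Therefore $v=u-U$ satisfies \eqref{eq:local} with
\[
V=\kappa^2Q,\qquad S=\kappa^2(1-Q)\,U .
\]
By \eqref{eq:contrast}, the leading part of $1-Q$ is a non-zero constant or a linear form with a
non-zero coefficient of $x_1$, so $\mu(1-Q)=0$. Lemma \ref{lem:key}(ii) yields $U=0$ near $O$.

Thus $u$ vanishes on a non-empty open set, and $u=0$ in $\Omega$ by (F2). Then \eqref{eq:sc} shows
that $u^{sc}$ is a radiating solution of the Helmholtz equation in all of $\R^2$. By (F3),
$u^{sc}=0$, so that $u^{in}=0$, a contradiction. This proves the second assertion.

If the far-field pattern were zero, then $u^{sc}=0$ in $D^e$ by (F3) and (F2). In that case
$u^{in}$ would be an analytic continuation of $u$, which we have just excluded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shape}]
Suppose that the far-field patterns agree. By (F3) and (F2), the scattered fields agree in $E$.
Since $O\in\partial E\setminus\partial D_1$, a small square $K$ centered at $O$ does not meet
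$\overline{D_1}$. The connected set $K\cap D_2^e$ avoids $\overline{D_1\cup D_2}$ and meets $E$,
so it is contained in $E$. Hence the total fields satisfy $u_1=u_2$ in $K\cap D_2^e$. But $u_1$
solves the Helmholtz equation in $K$ and is therefore analytic there. This contradicts
Theorem \ref{thm:main} for $(D_2,q_2)$.
\end{proof}

\begin{remark}
The proofs use \eqref{eq:contrast} only through $\mu(1-Q)=0$. They therefore also cover contrasts
vanishing to any finite order at $O$, provided that the leading part of $1-Q$ is not identically
zero on the tangent line.

Some condition on $Q$ is necessary, as one sees by choosing the field first and the index
afterwards, in the manner of \cite[Section 2]{SS21}. Let $D$ be the set of points at distance less
than $1$ from the segment $[-1,1]\times\{0\}$. Its boundary has the weakly singular points
$(\pm1,\pm1)$ and lies in the zero set of
\[
\rho=(x_2^2-1)\big((x_1-1)^2+x_2^2-1\big)\big((x_1+1)^2+x_2^2-1\big).
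\]
Take $\kappa=1$, $u^{in}=\cos x_2$, $W=u^{in}+\delta\rho^2$ and $Q=-\Delta W/W$. For small
$\delta>0$ the function $Q$ is analytic and positive near $\overline D$. The scattered field is
$\delta\rho^2$ in $D$ and $0$ in $D^e$, so this wave is not scattered.
\end{remark}

\subsection{Two auxiliary lemmata}

\begin{lemma}\label{lem:mu}
Let $g,h,A,b$ be analytic at $O$, and let $\mathcal L=\Delta+A\cdot\nabla+b$.
\begin{itemize}
\item[(i)] $\mu(gh)=\mu(g)+\mu(h)$.
\item[(ii)] If $\mu(g)\ge2$, then $\mu(\mathcal Lg)=\mu(g)-2$.
\item[(iii)] If $\mathcal Lg=0$ and $g\not\equiv0$, then $\mu(g)\le1$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume $g,h\not\equiv0$. The leading part of a product is the product of the leading parts,
which gives (i). For (ii), let the leading part of $g$ be $x_2^jP$, of degree $N$, where
$j=\mu(g)\ge2$ and $x_2$ does not divide $P$. Then
$\mathcal Lg=\Delta(x_2^jP)+\mathcal O(|x|^{N-1})$, and
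\[
\Delta(x_2^jP)=x_2^{j-2}\big(j(j-1)P+2jx_2\,\partial_2P+x_2^2\,\Delta P\big).
\]
The polynomial in parentheses is not divisible by $x_2$. So $\Delta(x_2^jP)$ is a non-zero
homogeneous polynomial of degree $N-2$. It is thus the leading part of $\mathcal Lg$, and
$\mu(\mathcal Lg)=j-2$. In particular $\mathcal Lg\not\equiv0$, which proves (iii).
\end{proof}

\begin{lemma}\label{lem:div}
Let $g$ be analytic at $O$, and let $\varphi$ be real-valued and analytic at $0$, with
$\varphi(0)=0$. Suppose that $g=\partial_2g=0$ at $(t,\varphi(t))$ for all small $t<0$, or for all
small $t>0$. Then $g=(x_2-\varphi(x_1))^2h$ with $h$ analytic at $O$.
\end{lemma}

\begin{proof}
Expand $g(t,\varphi(t)+y)=\sum_{j\ge0}c_j(t)y^j$ near $(t,y)=(0,0)$. The analytic functions
$c_0(t)=g(t,\varphi(t))$ and $c_1(t)=\partial_2g(t,\varphi(t))$ vanish on one side of $0$, hence
identically. So the series is divisible by $y^2$. Now put $t=x_1$ and $y=x_2-\varphi(x_1)$.
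\end{proof}

\subsection{Proof of Lemma \ref{lem:key}}\label{sec:key}

Let $w$ be the function from Lemma \ref{lem:ext}. Applying Lemma \ref{lem:div} on the left half of
$\Gamma$, we write $w=(x_2-f^+(x_1))^2w_1$. On the right half of $\Gamma$ we have
\[
x_2-f^+(x_1)=f^-(x_1)-f^+(x_1)\neq0\qquad\mbox{for small }x_1>0 .
\]
So $w_1=w/(x_2-f^+(x_1))^2$ vanishes there together with its gradient. Applying
Lemma \ref{lem:div} to $w_1$, we obtain
\begin{equation}\label{eq:factor}
w=\big(x_2-f^+(x_1)\big)^2\big(x_2-f^-(x_1)\big)^2\,h
\end{equation}
with $h$ analytic at $O$. Since $f^\pm(x_1)=\mathcal O(x_1^2)$, both functions $x_2-f^\pm(x_1)$
have leading part $x_2$. Parts (i) and (ii) of Lemma \ref{lem:mu} now give $\mu(w)\ge4$ and
\[
\mu(S)=\mu(\Delta w+Vw)=\mu(w)-2\ge2 .
\]
This is assertion (i). In the situation of assertion (ii) it follows that
$\mu(U)=\mu(cU)=\mu(S)\ge2$, so $U=0$ near $O$ by Lemma \ref{lem:mu}(iii). \hfill$\Box$

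\section{Radiating sources}\label{sec:source}

The results on sources follow from the same lemma.

\begin{proof}[Proof of Theorem \ref{thm:rad}]
Assume that $U$ is an analytic continuation of $v$ from $D^e$ to a small disk $B_\epsilon$. By
analyticity, $\Delta U+\kappa^2\mathfrak nU=0$ in the whole disk. Hence $v-U$ satisfies
\eqref{eq:local} with $V=\kappa^2\mathfrak n$, and $\mu(S)\ge2$ by Lemma \ref{lem:key}(i). The
Taylor series of $S$ then has no terms of degree $0$ or $1$, contrary to the hypothesis. If
$v^\infty$ were zero, then $v=0$ in $D^e$ by (F3) and (F2), and the zero function would be such a
continuation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:source}]
By (F3) and (F2), the difference of the two fields vanishes in $D^e$. It therefore satisfies
\eqref{eq:local} with $V=\kappa^2\mathfrak n$ and right-hand side $U:=S-\tilde S$.
Lemma \ref{lem:key}(i) gives $U(O)=0$ and $\nabla U(O)=0$, which is (i). Under the hypothesis of
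(ii), the equation $\Delta U+A\cdot\nabla U+bU=0$ holds in $D$ and hence, by analyticity, near
$O$. Lemma \ref{lem:key}(ii) with $c=1$ shows that $U=0$ near $O$. Since $U$ is analytic and $D$
is connected, $U=0$ in $D$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bl} E. Bl{\aa}sten, Nonradiating sources and transmission eigenfunctions vanish at corners
and edges, SIAM J. Math. Anal. 50 (2018), 6255--6270.

\bibitem{BPS} E. Bl{\aa}sten, L. P\"aiv\"arinta and J. Sylvester, Corners always scatter,
Comm. Math. Phys. 331 (2014), 725--753.

\bibitem{CV} F. Cakoni and M. S. Vogelius, Singularities almost always scatter: regularity results
for non-scattering inhomogeneities, Comm. Pure Appl. Math. 76 (2023), 4022--4047.

\bibitem{CV26} F. Cakoni and M. S. Vogelius, Transmission eigenvalues and non-scattering,
arXiv:2602.06250.

\bibitem{Cheng} S.-Y. Cheng, Eigenfunctions and nodal sets, Comment. Math. Helv. 51 (1976), 43--55.

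\bibitem{CK} D. Colton and R. Kress, Inverse Acoustic and Electromagnetic Scattering Theory,
3rd ed., Springer, New York, 2013.

\bibitem{EH15} J. Elschner and G. Hu, Corners and edges always scatter, Inverse Problems 31 (2015),
015003.

\bibitem{EH18} J. Elschner and G. Hu, Acoustic scattering from corners, edges and circular cones,
Arch. Ration. Mech. Anal. 228 (2018), 653--690.

\bibitem{Ho} L. H\"ormander, The Analysis of Linear Partial Differential Operators, Vols. I and III,
Springer, Berlin, 1983 and 1985.

\bibitem{HV} N. Hovsepyan and M. S. Vogelius, Scattering from analytic and piecewise analytic
inhomogeneities, arXiv:2507.13986.

\bibitem{HL} G. Hu and J. Li, Inverse source problems in an inhomogeneous medium with a single
far-field pattern, SIAM J. Math. Anal. 52 (2020), 5213--5231.

\bibitem{KS} S. Kusiak and J. Sylvester, The scattering support, Comm. Pure Appl. Math. 56 (2003),
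1525--1548.

\bibitem{LHY18} L. Li, G. Hu and J. Yang, Interface with weakly singular points always scatter,
Inverse Problems 34 (2018), 075002.

\bibitem{LHY} L. Li, G. Hu and J. Yang, Piecewise-analytic interfaces with weakly singular points
of arbitrary order always scatter, J. Funct. Anal. 284 (2023); arXiv:2010.00748.

\bibitem{PSV} L. P\"aiv\"arinta, M. Salo and E. V. Vesalainen, Strictly convex corners scatter,
Rev. Mat. Iberoam. 33 (2017), 1369--1396.

\bibitem{SS21} M. Salo and H. Shahgholian, Free boundary methods and non-scattering phenomena,
Res. Math. Sci. 8 (2021); arXiv:2106.15154.

\bibitem{SS25} M. Salo and H. Shahgholian, A free boundary approach to non-scattering obstacles
with vanishing contrast, arXiv:2506.22328.

\end{thebibliography}
\end{document}
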